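\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\frk}{frk}

\title[Hilbert--Kunz multiplicities of endomorphisms]{Hilbert--Kunz multiplicities of endomorphisms of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Majidi-Zolbanin, Miasnikov and Szpiro defined the Hilbert--Kunz multiplicity of an endomorphism of a local ring as a limit, and left open whether this limit exists. We prove that it exists for every finite contracting endomorphism of a complete local domain, in any characteristic, and for every finite endomorphism of a complete normal local domain containing $\mathbb{Q}$. We also show that, over every field, it fails to exist for some finite endomorphism of a complete local domain of dimension three.
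\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and prime characteristic $p$. Kunz \cite{kunz} used the colengths of the Frobenius powers $\m^{[p^n]}$ to detect regularity, and Monsky \cite{monsky} proved that these colengths converge after division by $p^{nd}$; the limit is the \emph{Hilbert--Kunz multiplicity} of $R$. Part of this theory survives when the Frobenius map is replaced by another endomorphism $\ph$, on a ring of any characteristic. Avramov, Iyengar and Miller \cite{aim} extended Kunz's flatness criterion to \emph{contracting} endomorphisms, those whose iterates tend to zero on $\m$. Majidi-Zolbanin, Miasnikov and Szpiro \cite{mms-dynamics,mms-kunz,mms-entropy} studied endomorphisms for which $\ph(\m)R$ is $\m$-primary; these occur, for instance, at the fixed points of finite self-maps of varieties. They showed that the lengths $\lambda(\ph^n):=\ell(R/\ph^n(\m)R)$ have an exponential growth rate $\rho$, compared $\rho$ with the degree of $\ph$ on Cohen--Macaulay domains, and defined the Hilbert--Kunz multiplicity of $\ph$ as
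\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\lambda(\ph^n)}{\rho^n}.
\end{equation}
They left open whether this limit exists \cite[Definition 3.6 and Remark 3.7]{mms-dynamics}. To our knowledge, the general cases settled so far are the Frobenius map and flat endomorphisms; the latter include all those of regular rings, and for them the sequence is constant \cite{mms-kunz}.

We show that the answer is negative in general, even for complete domains, but that Monsky's theorem does extend to finite contracting endomorphisms of complete domains. The difficulty lies with torsion modules, whose contribution must be shown to grow exponentially more slowly than $\rho^n$. For the Frobenius map this is a dimension count, because every quotient $R/P$ has its own Frobenius map. A general endomorphism moves prime ideals, and the multiplicities of the images of a subvariety must be controlled along an infinite orbit.

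In Section \ref{sect:norms}, we obtain this control from valuations. We prove an Izumi-type inequality that is uniform over all iterated preimages of a fixed valuation (Proposition \ref{prop:uniform}), and deduce that the norm map of a suitable iterate of $\ph$, divided by its degree, is a strict contraction (Theorem \ref{thm:contraction}). Valuations were used to study superattracting germs in dimension two by Favre and Jonsson \cite{fj} and by Gignac and Ruggiero \cite{gr}, and iterated preimages of valuations were studied by Gignac \cite{gignac}; our argument works in every dimension and does not depend on their results.

In Section \ref{sect:contracting}, we prove that \eqref{eq:limit} exists, with an exponentially small error, if $\ph$ is contracting and $\widehat{R}$ is a domain; if $\widehat{R}$ is only reduced, the sequence is asymptotically periodic (Theorem \ref{thm:main}). We assume here that $\ph$ induces a finite extension of the residue field, or that this field has characteristic zero. Infinite residue extensions in positive characteristic are not treated.

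In Section \ref{sect:normal}, we drop the contraction hypothesis for finite endomorphisms of normal domains of residue characteristic zero (Theorem \ref{thm:normal}). In Section \ref{sect:properties}, we show that the multiplicity of a finite contracting endomorphism of a complete domain agrees with Monsky's invariant on $F$-finite rings, that it equals $1$ exactly for regular rings, and that the analogue of the $F$-signature exists as well.

In Section \ref{sect:failure}, we encode zero sets of linear recurrences in the sequence $\lambda(\ph^n)/\rho^n$ (Theorem \ref{thm:counter}). The resulting examples show that the hypotheses ``contracting'', ``reduced'' and ``normal'' cannot be removed from the theorems above.

\section{Background and notation}\label{sect:background}
Throughout, $(R,\m,k)$ is a commutative Noetherian local ring, and modules are finitely generated. We write $\ell(M)$ for the length of $M$, $\mu(M)$ for its minimal number of generators, and $e(I,M)$ for its Hilbert--Samuel multiplicity, computed in dimension $\dim M$.

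An endomorphism $\ph$ of $R$ has \emph{finite length} if it is local and $\ph(\m)R$ is $\m$-primary; all our endomorphisms have this property. The sequence $\lambda(\ph^n)$ is submultiplicative, so that
\begin{equation*}
\rho=\rho(\ph):=\lim_n\lambda(\ph^n)^{1/n}=\inf_n\lambda(\ph^n)^{1/n}
\end{equation*}
exists \cite[Theorem 3.2]{mms-dynamics}. We denote by $r$ the degree of the extension of $k$ induced by $\ph$. Passing to the completion changes none of these numbers, and if $R$ is complete and $r<\infty$ then $\ph$ is finite. If $R$ is a domain then $\ph$ is injective, because $\dim R\leq\dim R/\ker\ph$.

We say that $\ph$ is \emph{contracting} if, for every $j$, we have $\ph^n(\m)\subseteq\m^j$ for large $n$. In this case $R$ contains a field, since an integer lying in $\m$ is fixed by $\ph$ and hence is zero in $R$. If also $\dim R\geq1$, then $\rho>1$.

For a module $M$ and an $\m$-primary ideal $\q$, we set
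\begin{equation*}
L_n(\q,M):=\ell(M/\ph^n(\q)M),\qquad L_n(M):=L_n(\m,M).
\end{equation*}
The sequence $L_n(M)$ is nondecreasing. An exact sequence $M'\to M\to M''\to0$ gives
\begin{equation}\label{eq:subadd}
L_n(\q,M)\leq L_n(\q,M')+L_n(\q,M'').
\end{equation}
If $J\subseteq\q$ are $\m$-primary, a composition series of $\q/J$, respectively of $R/J$, gives
\begin{equation}\label{eq:ideals}
\begin{aligned}
L_n(J,M)&\leq L_n(\q,M)+\ell(\q/J)L_n(M),\\
L_n(J,M)&\leq\ell(R/J)L_n(M).
\end{aligned}
\end{equation}
Suppose that $\ph$ is finite, and let $\ph^j_*M$ denote $M$ with scalars restricted along $\ph^j$. Then
\begin{equation}\label{eq:push}
L_n(\q,\ph^j_*M)=r^jL_{n+j}(\q,M).
\end{equation}
If moreover $R$ is a domain, the \emph{degree} of $\ph$ is $\delta:=\rank\ph_*R$.

We shall use Chevalley's lemma: in a complete local ring, a decreasing sequence of ideals with zero intersection is eventually contained in each power of $\m$. We also need the following two theorems. A discrete valuation centered on the maximal ideal of a complete local domain $S$ is \emph{divisorial} if its residue field has transcendence degree $\dim S-1$ over that of $S$.

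\begin{theorem}[Izumi--Rees; see \cite{rees,hs}]\label{thm:izumi}
Let $w,w'$ be divisorial valuations centered on the maximal ideal of a complete local domain $S$. There is a constant $C$ such that $w(h)\leq Cw'(h)$ for all nonzero $h\in S$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{kmqsy}}]\label{thm:sv}
Let $M$ be an equidimensional module over a complete local ring $R$. There is a constant $C$ such that $\ell(M/IM)\leq C\,e(I,M)$ for all $\m$-primary ideals $I$.
\end{theorem}

\section{Norms and valuations}\label{sect:norms}
In this section, $R$ is a complete local domain of dimension $d\geq1$, and $\ph$ is a finite contracting endomorphism of degree $\delta$. Let $K$ be the quotient field of $R$ and let $S$ be its normalization, which is a complete local domain finite over $R$. The map $\ph$ extends to $K$, and $\ph(S)\subseteq S$.

By Cohen's theorem, $R$ is finite over a subring $A=k[[x_1,\ldots,x_d]]$, where $k$ is a coefficient field. Put $s:=[K:\Frac A]$, and let $\Nm_A$ be the norm of this extension. Fix an algebraic closure $\Omega$ of $\Frac A$, and an extension $v$ to $\Omega$ of the order valuation $\ord$ of $A$; its value group is $\mathbb{Q}$. For $n\geq0$, let
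\begin{equation*}
X_n:=\{\text{field embeddings }\sigma\colon K\to\Omega\mid\sigma(\ph^n(a))=a\text{ for all }a\in A\}.
\end{equation*}
This set is finite and nonempty. For $\sigma\in X_n$, put $w_\sigma:=v\circ\sigma$. As $\sigma(S)$ is integral over $A$, the valuation $w_\sigma$ is nonnegative on $S$ and is centered on its maximal ideal.

Given $\tau\in X_n$, let $X_m(\tau)$ be the set of $\sigma\in X_{n+m}$ with $\sigma\ph^m=\tau$. Its cardinality is the separable degree of $K/\ph^m(K)$, so it is at most $D:=\delta^m$. For a nonzero $h\in S$, let
\begin{equation*}
\chi(T)=T^D+a_1T^{D-1}+\cdots+a_D
\end{equation*}
be the characteristic polynomial of $h$ on the $K$-vector space $\ph^m_*K$. Since $S$ is normal, $a_i\in S$. We have
\begin{equation}\label{eq:cayley}
h^D+\ph^m(a_1)h^{D-1}+\cdots+\ph^m(a_D)=0,
\end{equation}
and we set $\Nm_m(h):=(-1)^Da_D$. By transitivity of norms, $\Nm_{m+n}=\Nm_m\circ\Nm_n$. The roots of $\tau(\chi)$ are the elements $\sigma(h)$, for $\sigma\in X_m(\tau)$, with every $\sigma$ counted the same number of times. Therefore,
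\begin{align}
w_\tau(\Nm_m(h))&=\frac{\delta^m}{|X_m(\tau)|}\sum_{\sigma\in X_m(\tau)}w_\sigma(h),\label{eq:average}\\
w_\tau(a_i)&\geq i\min_{\sigma\in X_m(\tau)}w_\sigma(h).\label{eq:newton}
\end{align}
In the same way,
\begin{equation}\label{eq:averageA}
\ord(\Nm_A(h))=\frac{s}{|X_0|}\sum_{\tau\in X_0}w_\tau(h).
\end{equation}

The main point of the next lemma is that its constant does not depend on $n$.

\begin{lemma}\label{lemma:order}
For every $n$, every $\sigma\in X_n$ and every nonzero $H\in A$, we have $w_\sigma(H)\leq s\ord(H)$.
\end{lemma}
\begin{proof}
Extend $w:=w_\sigma$ to an algebraic closure $\overline{K}$ of $K$, and put $g_i:=\ph^n(x_i)$. Since $\sigma(g_i)=x_i$, we have $w(g_i)=1$, and the residues of $g_2/g_1,\ldots,g_d/g_1$ are algebraically independent over the image of $\ph^n(k)$. The field $R/\m$ is finite over this image, so these residues are algebraically independent over $k$.

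Let $\nu:=\ord(H)$; we may suppose that $\nu>0$. Choose a finite extension $k'\subseteq\overline{K}$ of $k$ and linear coordinates $y_1,\ldots,y_d$ of $A':=A[k']=k'[[x_1,\ldots,x_d]]$ such that $y_d^\nu$ occurs in $H$. By Weierstrass division, $A'/HA'$ is free of rank $\nu$ over $B:=k'[[y_1,\ldots,y_{d-1}]]$.

We claim that some $g\in\{g_1,\ldots,g_d\}$ satisfies
\begin{equation}\label{eq:monic}
w(P(g))\leq\deg P\quad\text{for every monic }P\in B[T].
\end{equation}
If $d=1$, then $B=k'$ and this is clear. Suppose that $d\geq2$, and let $F$ be the algebraic closure of $\Frac B$ in $\overline{K}$. The valuation $w$ is centered on the maximal ideal of $B$, which has dimension $d-1$. By Abhyankar's inequality, the residue field of $F$ has transcendence degree at most $d-2$ over $k$. The value group of $F$ is $\mathbb{Q}$, so there is $b\in F$ with $w(b)=1$. The residues of the elements $g_i/b$ generate a field of transcendence degree at least $d-1$ over $k$. Thus, for some $g=g_i$, the residue of $g/b$ is transcendental over the residue field of $F$. It follows that $w(\sum_jc_jg^j)=\min_j(w(c_j)+j)$ for all $c_j\in F$, which proves \eqref{eq:monic}.

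Let $Q\in A[T]$ be the minimal polynomial of $g$ over $\Frac A$. The ring $A'[T]/(Q,H)$ is free over $B$ of rank $\nu\deg Q\leq\nu s$. The characteristic polynomial $P\in B[T]$ of multiplication by $T$ on this ring belongs to the ideal $(Q,H)$, by the Cayley--Hamilton theorem. Hence $P(g)\in HA'[g]$, and $w(H)\leq w(P(g))\leq\nu s$.
\end{proof}

For a nonzero $h\in S$, we define
\begin{equation*}
\|h\|:=\sup\{w_\sigma(h)\mid n\geq0,\ \sigma\in X_n\},\qquad o(h):=\min_{\tau\in X_0}w_\tau(h).
\end{equation*}

\begin{proposition}\label{prop:uniform}
There is a constant $C>0$ such that $\|h\|\leq C\,o(h)$ for all nonzero $h\in S$. In particular, $\|h\|$ is finite.
\end{proposition}
\begin{proof}
The element $h$ divides $\Nm_A(h)$ in $S$. By Lemma \ref{lemma:order} and \eqref{eq:averageA},
\begin{equation*}
\|h\|\leq s\ord(\Nm_A(h))\leq s^2\max_{\tau\in X_0}w_\tau(h).
\end{equation*}
The finitely many valuations $w_\tau$, for $\tau\in X_0$, extend $\ord$ to the finite extension $K$, so they are divisorial. We conclude by Theorem \ref{thm:izumi}.
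\end{proof}

We now use the contraction hypothesis to show that every valuation in our family has a preimage at which $h$ is small.

\begin{lemma}\label{lemma:small}
There is an $m\geq1$ with the following property: for every nonzero $h\in S$, every $n$ and every $\tau\in X_n$, some $\sigma\in X_m(\tau)$ satisfies $w_\sigma(h)\leq\|h\|/2$.
\end{lemma}
\begin{proof}
Fix $\tau_0\in X_0$, and let $C$ be as in Proposition \ref{prop:uniform}. Since $\ph$ is contracting, we can choose $m\geq1$ such that the valuation $u:=w_{\tau_0}\circ\ph^m$ satisfies $u(x_j)\geq2C$ for all $j$.

Let $a\in S$ be nonzero. Its characteristic polynomial over $\Frac A$ gives an equation $a^s+b_1a^{s-1}+\cdots+b_s=0$, with $b_i\in A$ and $\ord(b_i)\geq i\,o(a)$. For some $i$ we must have $i\,u(a)\geq u(b_i)$, and $u(b_i)\geq2C\ord(b_i)$. Consequently,
\begin{equation}\label{eq:expand}
w_{\tau_0}(\ph^m(a))=u(a)\geq2C\,o(a)\geq2\|a\|.
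\end{equation}

Now consider the equation \eqref{eq:cayley} for $h$. There is an index $i$ such that $a_i\neq0$ and
\begin{equation*}
w_{\tau_0}(\ph^m(a_i))\leq i\,w_{\tau_0}(h)\leq i\|h\|.
\end{equation*}
By \eqref{eq:expand}, $\|a_i\|\leq i\|h\|/2$. Thus, for every $\tau$, inequality \eqref{eq:newton} gives
\begin{equation*}
\min_{\sigma\in X_m(\tau)}w_\sigma(h)\leq\frac{w_\tau(a_i)}{i}\leq\frac{\|a_i\|}{i}\leq\frac{\|h\|}{2}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:contraction}
There are $C'>0$ and $\theta\in(0,1)$ such that
\begin{equation*}
\|\Nm_n(h)\|\leq C'(\theta\delta)^n\|h\|
\end{equation*}
for all $n\geq1$ and all nonzero $h\in S$.
\end{theorem}
\begin{proof}
Take $m$ as in Lemma \ref{lemma:small}. The sum in \eqref{eq:average} has at most $\delta^m$ terms; each is at most $\|h\|$, and one is at most $\|h\|/2$. Taking the supremum over $\tau$, we get
\begin{equation*}
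\|\Nm_m(h)\|\leq\left(\delta^m-\tfrac12\right)\|h\|.
\end{equation*}
The same formula gives $\|\Nm_1(h)\|\leq\delta\|h\|$. The statement follows by iteration, with $\theta^m=1-1/(2\delta^m)$.
\end{proof}

\section{Contracting endomorphisms}\label{sect:contracting}
We first translate Theorem \ref{thm:contraction} into a bound on lengths, by decomposing a multiplicity over the primes of height one of $A$.

\begin{proposition}\label{prop:torsion}
Let $\ph$ be a finite contracting endomorphism of a complete local domain $R$ of positive dimension. There is $\theta\in(0,1)$ such that $L_n(\q,T)=O((\theta\delta/r)^n)$ for every torsion module $T$ and every $\m$-primary ideal $\q$.
\end{proposition}
\begin{proof}
We keep the notation of Section \ref{sect:norms}. By a prime filtration, \eqref{eq:subadd} and \eqref{eq:ideals}, it suffices to treat $T=R/hR$, with $0\neq h\in\m$, and $\q=(x_1,\ldots,x_d)R$.

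View $R$ as an $A$-module through $\ph^n$. The determinant of multiplication by $h$ is $H_n:=\Nm_A(\Nm_n(h))$. For each prime element $\pi$ of $A$, the localization of $R$ at $\pi A$ is free over a discrete valuation ring. Hence the length of $T$ at $\pi A$ is the exponent of $\pi$ in $H_n$. The multiplicity of $A/\pi A$ is $\ord(\pi)$, so the associativity formula shows that the $A$-module $T$ has multiplicity $\ord(H_n)$. The residue extension has degree $r^n$, and thus, by \eqref{eq:averageA},
\begin{equation*}
r^n\,e(\ph^n(\q)R,T)=\ord(H_n)\leq s\|\Nm_n(h)\|.
\end{equation*}
As $R$ is a complete domain, $T$ is equidimensional. The result follows from Theorems \ref{thm:sv} and \ref{thm:contraction}.
\end{proof}

The next comparison is the one used for the Frobenius map; see \cite{monsky,pt}.

\begin{lemma}\label{lemma:cauchy}
Let $\ph$ be a finite endomorphism of a local domain $R$, and put $\rho_0:=\delta/r$. Then $\lambda(\ph^n)\geq\rho_0^n$. If $T$ is the direct sum of the cokernels of two homomorphisms $R^\delta\to\ph_*R$ and $\ph_*R\to R^\delta$, then, for every $\m$-primary ideal $\q$,
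\begin{equation*}
\left|\frac{L_{n+1}(\q,R)}{\rho_0^{n+1}}-\frac{L_n(\q,R)}{\rho_0^n}\right|\leq\frac{L_n(\q,T)}{\delta\rho_0^n}.
\end{equation*}
\end{lemma}
\begin{proof}
We have $r^n\lambda(\ph^n)=\mu(\ph^n_*R)\geq\delta^n$. By \eqref{eq:subadd} and \eqref{eq:push},
\begin{equation*}
|rL_{n+1}(\q,R)-\delta L_n(\q,R)|\leq L_n(\q,T);
\end{equation*}
now divide by $\delta\rho_0^n$.
\end{proof}

\begin{theorem}\label{thm:domain}
Let $\ph$ be a finite contracting endomorphism of a complete local domain $R$ of positive dimension. Then $\rho=\delta/r$, and this number is an integer. There are $\theta\in(0,1)$ and, for each $\m$-primary ideal $\q$, a real number $e_\ph(\q)\geq1$ such that
\begin{equation*}
L_n(\q,M)=\rank(M)\,e_\ph(\q)\,\rho^n+O((\theta\rho)^n)
\end{equation*}
for every module $M$.
\end{theorem}
\begin{proof}
Choose the maps in Lemma \ref{lemma:cauchy} so that $T$ is torsion. By Proposition \ref{prop:torsion}, consecutive terms of $L_n(\q,R)/\rho_0^n$ differ by $O(\theta^n)$. This sequence therefore converges to some $e_\ph(\q)\geq1$, with error $O(\theta^n)$. In particular, $\rho=\rho_0$. For a general $M$, apply \eqref{eq:subadd} and Proposition \ref{prop:torsion} to maps $M\to R^{\rank M}$ and $R^{\rank M}\to M$ with torsion cokernels.

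Finally, $\delta^ne(\m,R)=e(\m,\ph^n_*R)=r^ne(\ph^n(\m)R,R)$. Thus $\rho^ne(\m,R)$ is an integer for all $n$, and so the rational number $\rho$ is an integer.
\end{proof}

For a finite endomorphism $\ph$ of any local ring, write $f(P):=\ph^{-1}(P)$. The map $f$ preserves $\dim R/P$ and strict inclusions of primes. Let $\Pi$ be the set of minimal primes that are periodic under $f$, let $N$ be a common period, and let $j$ be the number of minimal primes of $R$. For $Q\in\Pi$, the map $\ph^N$ induces a finite endomorphism of $R/Q$, whose growth rate we denote by $\rho_Q$. Clearly $\rho_Q\leq\rho^N$.

\begin{proposition}\label{prop:nonminimal}
Let $\ph$ be a finite contracting endomorphism of a complete local ring $R$ of positive dimension. There is $\theta\in(0,1)$ such that $L_n(\q,T)=O((\theta\rho)^n)$ for every $\m$-primary $\q$ and every module $T$ whose support contains no minimal prime of $R$.
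\end{proposition}
\begin{proof}
We may suppose that $\q=\m$ and $T=R/P$, with $P$ not minimal. For each minimal prime $P'$, choose a minimal prime $g(P')\subseteq f(P')$. Take a minimal prime $P_0\subsetneq P$ and put $Q:=g^j(P_0)$. Then $g^a(Q)=Q$ for some $a\geq1$, so $Q\subseteq f^a(Q)$. Comparing dimensions gives $Q=f^a(Q)$, that is, $Q\in\Pi$.

Since $Q\subseteq f^j(P_0)\subsetneq f^j(P)$, the module $\ph^j_*(R/P)$ is a torsion $R/Q$-module. By \eqref{eq:push} and Theorem \ref{thm:domain}, applied to $\ph^N$ on $R/Q$, we obtain $L_{Nn+j}(R/P)=O((\theta_Q\rho^N)^n)$, where $\theta_Q<1$ depends only on $Q$. The statement follows, because $\Pi$ is finite and $L_n(R/P)$ is nondecreasing.
\end{proof}

In characteristic zero, the finiteness of $\ph$ can be arranged by a base change.

\begin{lemma}\label{lemma:basechange}
Let $R$ be complete, with $k$ of characteristic zero, and let $\ph$ be contracting. There are a flat local extension $R\to R'$, with $R'$ complete and with maximal ideal $\m R'$, and a finite contracting endomorphism of $R'$ extending $\ph$. If $R$ is reduced or normal, then so is $R'$.
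\end{lemma}
\begin{proof}
Let $\overline{\ph}$ be the endomorphism of $k$ induced by $\ph$. Fix a transcendence basis of $k$ over $\overline{\ph}(k)$, together with lifts of its elements to $R$. By a section we mean a ring homomorphism $k\to R$ lifting the identity. For each section $\iota$, Hensel's lemma gives a unique section $\Phi(\iota)$ that takes the prescribed values on the basis and satisfies $\Phi(\iota)\circ\overline{\ph}=\ph\circ\iota$.

If $\iota\equiv\iota'$ modulo an ideal $J\subseteq\m$, uniqueness in $R/\ph(J)R$ shows that $\Phi(\iota)\equiv\Phi(\iota')$ modulo $\ph(J)R$. Hence $\Phi^n(\iota)\equiv\Phi^{n+1}(\iota)$ modulo $\ph^n(\m)R$, and these sections converge to a fixed point of $\Phi$. We thus have a coefficient field $k\subseteq R$ with $\ph(k)\subseteq k$.

Let $k'$ be the direct limit of $k\to k\to\cdots$ along $\ph$. Then $\ph|_k$ extends to an automorphism $\alpha$ of $k'$. Write $R=k[[z_1,\ldots,z_a]]/\mathfrak{a}$, and let $R':=k'[[z_1,\ldots,z_a]]/(\mathfrak{a})$, the $\m$-adic completion of $R\otimes_kk'$. The map $\ph\otimes\alpha$ extends to $R'$. It is contracting, has finite length and is bijective on the residue field, so it is finite. The map $R\to R'$ is formally smooth, hence regular \cite{andre}, and the last assertion follows from \cite[Theorem 32.2]{matsumura}.
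\end{proof}

\begin{theorem}\label{thm:main}
Let $\ph$ be a contracting endomorphism of finite length of a local ring $R$ of positive dimension. Suppose that $r<\infty$ or that $k$ has characteristic zero.
\begin{enumerate}[(a)]
\item If $\widehat{R}$ is reduced, there are $N\geq1$ and $\theta\in(0,1)$ such that $\rho^N$ is an integer and, for all $M$ and $\q$,
\begin{equation*}
L_n(\q,M)=c_n\rho^n+O((\theta\rho)^n)
\end{equation*}
for a sequence $(c_n)$ of period $N$.
\item If $\widehat{R}$ is a domain, then $\rho$ is an integer and $c_n=\rank(M)e_\ph(\q)$ for a real number $e_\ph(\q)\geq1$. In particular, the limit \eqref{eq:limit} exists.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $R$ is complete.

(a) The extension in Lemma \ref{lemma:basechange} preserves lengths, so we may assume that $\ph$ is finite. Let $\Pi,N,j$ be as above. A minimal prime in the support of $\ph^j_*M$ has the form $f^j(P)$. The primes $P,f(P),\ldots,f^j(P)$ are then all minimal, so two of them coincide and $f^j(P)\in\Pi$.

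Since $R$ is reduced, there are maps in both directions between $\ph^j_*M$ and a module $\bigoplus_{Q\in\Pi}(R/Q)^{a_Q}$ that are isomorphisms at all minimal primes. By \eqref{eq:subadd}, \eqref{eq:push} and Proposition \ref{prop:nonminimal},
\begin{equation*}
r^jL_{n+j}(\q,M)=\sum_{Q\in\Pi}a_QL_n(\q,R/Q)+O((\theta\rho)^n).
\end{equation*}
For $0\leq i<N$, apply Theorem \ref{thm:domain} to $\ph^N$ on $R/Q$ and to the ideal generated by $\ph^i(\q)$. This gives
\begin{equation*}
L_{Nn+i}(\q,R/Q)=c_{Q,i}\rho_Q^n+O((\theta_Q\rho_Q)^n).
\end{equation*}
After enlarging $\theta$, the terms with $\rho_Q<\rho^N$ are absorbed in the error, and we obtain the stated formula. Since $L_n(R)\geq\rho^n$, some $\rho_Q$ equals $\rho^N$; hence $\rho^N$ is an integer.

(b) If $r<\infty$, this is Theorem \ref{thm:domain}. Suppose that $k$ has characteristic zero, and let $R'$ be as in Lemma \ref{lemma:basechange}. If $T$ is a torsion $R$-module, then, by flatness, no minimal prime of $R'$ is in the support of $T\otimes_RR'$. So $L_n(\q,T)=O((\theta\rho)^n)$ by Proposition \ref{prop:nonminimal}. If $S$ is the normalization of $R$, it follows that
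\begin{equation*}
L_n(\q,M)=\rank(M)L_n(\q,S)+O((\theta\rho)^n).
\end{equation*}

The extension of $\ph$ to $S$ has finite length. It is also contracting. Indeed, a power of the maximal ideal $\mathfrak{n}$ of $S$ lies in $\m S$, so $\ph^n(\mathfrak{n})$ is eventually contained in the integral closure of any given power of $\mathfrak{n}$; these integral closures tend to zero by Chevalley's lemma. Applying Lemma \ref{lemma:basechange} to $S$, we get a normal local ring $S'$, which is therefore a domain. Theorem \ref{thm:domain} for $S'$ gives $L_n(\q,S)=c(\q)\rho_1^n+O((\theta_1\rho_1)^n)$, with $c(\q)\geq1$, $\theta_1<1$ and $\rho_1$ an integer. Taking $M=R$ and $\q=\m$ shows that $\rho_1=\rho$.
\end{proof}

\section{Normal domains}\label{sect:normal}
If $\ph$ is not contracting, some torsion modules may grow as fast as $R$. For normal domains in characteristic zero, we show that $\ph_*R$ is free at the primes responsible for this. We recall a standard fact.

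\begin{lemma}\label{lemma:etale}
Let $B$ be a normal local domain with residue field $\kappa$ of characteristic zero, and let $C\supseteq B$ be a domain, finite of rank $\delta$ over $B$. Then $\sum_P[C/P:\kappa]\leq\delta$, where $P$ ranges over the maximal ideals of $C$. If equality holds, $C$ is free over $B$.
\end{lemma}
\begin{proof}
The $\kappa$-algebra $\prod_PC/P$ is generated by the image of some $z\in C$. The characteristic polynomial $\chi\in B[T]$ of $z$ has degree $\delta$ and vanishes at $z$, which gives the inequality. If equality holds, the reduction of $\chi$ is the minimal polynomial of the image of $z$, and so it is separable. Then $\chi$ has unit discriminant and is the minimal polynomial of $z$. Thus $B[z]$ is \'etale over $B$, hence normal, and it has the same quotient field as $C$. Therefore $C=B[z]$.
\end{proof}

\begin{theorem}\label{thm:normal}
Suppose that $\widehat{R}$ is normal and that $k$ has characteristic zero. For every endomorphism $\ph$ of finite length with $r<\infty$, there are $c\geq1$ and $\theta\in(0,1)$ such that $\lambda(\ph^n)=c\rho^n+O((\theta\rho)^n)$.
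\end{theorem}
\begin{proof}
We may assume that $R$ is complete, so that $\ph$ is finite. Put $I:=\bigcap_n\ph^n(\m)R$. Then $\ph(I)\subseteq I$, and the induced endomorphism of $R/I$ is contracting, by Chevalley's lemma. Moreover, $L_n(M)=L_n(M/IM)$ for all $M$. If $R/I$ is Artinian, then $\lambda(\ph^n)$ is eventually constant, and there is nothing to prove. Suppose that $\dim R/I\geq1$.

Call a prime $P\supseteq I$ \emph{large} if $\limsup_nL_n(R/P)^{1/n}=\rho$. A prime filtration of $R/I$ shows that large primes exist. By Proposition \ref{prop:nonminimal} they are minimal over $I$, hence finite in number, and there is $\theta<1$ such that $L_n(R/P)=O((\theta\rho)^n)$ for every other prime $P\supseteq I$. If $P$ is large then so is $f(P)$, because $\ph_*(R/P)$ is an $R/f(P)$-module. Thus every large prime is eventually mapped into a cycle of large primes.

Let $Q_0,Q_1,\ldots,Q_N=Q_0$ be such a cycle, with $Q_{i+1}=f(Q_i)$, and let $\delta_i$ be the rank of $R/Q_i$ over $R/Q_{i+1}$. By Theorem \ref{thm:domain}, applied to $\ph^N$ on $R/Q_0$, and by Lemmas \ref{lemma:etale} and \ref{lemma:cauchy},
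\begin{equation*}
\rho^N=\frac{\delta_0\cdots\delta_{N-1}}{r^N}\leq\left(\frac{\delta}{r}\right)^N\leq\rho^N.
\end{equation*}
Hence $\rho=\delta/r$ and $\delta_i=\delta$ for all $i$. By Lemma \ref{lemma:etale}, $Q_i$ is the only preimage of $Q_{i+1}$ under $f$, and $\ph_*R$ is free at $Q_{i+1}$. It follows that every large prime is periodic, and that $\ph_*R$ is free at every large prime.

So $\ph_*R$ becomes free over the semilocal ring obtained by inverting the elements outside the large primes. We can therefore choose the maps in Lemma \ref{lemma:cauchy} so that no large prime is in the support of $T$. A prime filtration of $T/IT$ gives $L_n(T)=O((\theta\rho)^n)$, and the theorem follows from that lemma.
\end{proof}

\section{Properties of the multiplicity}\label{sect:properties}
In this section, $R$ is a complete local domain of positive dimension and $\ph$ is a finite contracting endomorphism. We fix maps as in Lemma \ref{lemma:cauchy} for which $T$ is torsion.

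\begin{proposition}\label{prop:commute}
If $\psi$ is a finite contracting endomorphism commuting with $\ph$, then $e_\ph(\q)=e_\psi(\q)$ for all $\q$. In particular, if $R$ is $F$-finite of characteristic $p$, then $e_\ph(\q)$ is the classical Hilbert--Kunz multiplicity of $\q$.
\end{proposition}
\begin{proof}
Put $\rho':=\rho(\psi)$ and $J_j:=\psi^j(\q)R$. Since the two maps commute, Theorem \ref{thm:domain} for the module $\psi^j_*R$ gives $e_\ph(J_j)=(\rho')^je_\ph(\q)$. Summing the inequalities of Lemma \ref{lemma:cauchy} for the ideal $J_j$, we obtain
\begin{equation*}
\left|e_\ph(\q)-\frac{\ell(R/J_j)}{(\rho')^j}\right|\leq\sum_{n\geq0}\frac{L_n(J_j,T)}{\delta\rho^n(\rho')^j}.
\end{equation*}
By \eqref{eq:ideals} and Theorem \ref{thm:domain}, the $n$th summand is $O(\theta^n)$, uniformly in $j$. For fixed $n$ it tends to zero as $j\to\infty$, by Theorem \ref{thm:domain} applied to $\psi$ and the torsion module $\ph^n_*T$. Letting $j\to\infty$ proves the equality. For the last assertion, take for $\psi$ the Frobenius map.
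\end{proof}

The next result extends a theorem of Watanabe and Yoshida \cite{wy}. We adapt the proof of Huneke and Yao \cite{hy}.

\begin{proposition}\label{prop:regular}
We have $e_\ph(\m)=1$ if and only if $R$ is regular.
\end{proposition}
\begin{proof}
If $R$ is regular, then $\ph$ is flat and $\lambda(\ph^n)=\rho^n$. Conversely, suppose that $e_\ph(\m)=1$, and put $I:=\ph(\m)R$. The regular locus of $R$ is open and nonempty, so there is a prime $P$ with $\dim R/P=1$ and $R_P$ regular. By Chevalley's lemma, some symbolic power $P^{(j)}$ lies in $I$. Choose $x\in I\setminus P$ and put $J:=P^{(j)}+xR$.

Let $F:=\ph^n_*R$. The associated graded module of $F_P$ has rank $\delta^n$ over the associated graded ring of $R_P$, which is a polynomial ring, and it is generated in degree zero. So it contains a free submodule on $\delta^n$ elements of degree zero. Consequently,
\begin{align*}
\ell(F/JF)&\geq e(x,F/P^{(j)}F)=e(x,R/P)\,\ell(F_P/P^jF_P)\\
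&\geq\delta^ne(x,R/P)\,\ell(R_P/P^jR_P)=\delta^n\ell(R/J).
\end{align*}
Thus $e_\ph(J)\geq\ell(R/J)$. Since $e_\ph(I)=\rho\,e_\ph(\m)=\rho$, inequality \eqref{eq:ideals} gives $e_\ph(J)\leq\rho+\ell(I/J)$. Hence $\ell(R/I)\leq\rho$, that is, $\mu(\ph_*R)\leq\delta$, and $\ph_*R$ is free. A local ring with a flat contracting endomorphism is regular \cite[Theorem 13.3]{aim}.
\end{proof}

Let $\frk(M)$ be the largest rank of a free direct summand of $M$. For the Frobenius map, the following limit is the $F$-signature, whose existence is due to Tucker \cite{tucker}; we follow the argument of \cite{pt}.

\begin{proposition}\label{prop:signature}
The sequence $\frk(\ph^n_*R)/\delta^n$ converges.
\end{proposition}
\begin{proof}
If $M'\to M\to M''\to0$ is exact, then $\frk(M)\leq\frk(M')+\mu(M'')$. Indeed, given a surjection $M\to R^a$, the image of $M'$ in $k^a$ has codimension at most $\mu(M'')$, and Nakayama's lemma applies. Restricting our two maps along $\ph^n$, we get
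\begin{equation*}
|\frk(\ph^{n+1}_*R)-\delta\frk(\ph^n_*R)|\leq\mu(\ph^n_*T)=r^nL_n(T)=O((\theta\delta)^n).
\end{equation*}
So the sequence is Cauchy.
\end{proof}

\section{Failure of convergence}\label{sect:failure}
The periodic behavior allowed by Theorem \ref{thm:main}(a) does occur.

\begin{example}
Let $R=k[[x,y]]/(xy)$, and let $\ph$ be the $k$-algebra endomorphism with $\ph(x)=y^2$ and $\ph(y)=x^3$. Then $\lambda(\ph^{2n})=2\cdot6^n-1$ and $\lambda(\ph^{2n+1})=5\cdot6^n-1$. Thus $\rho=\sqrt6$, and $\lambda(\ph^n)/\rho^n$ has the two limit points $2$ and $5/\sqrt6$.
\end{example}

Convergence can also fail when the spectrum is irreducible.

\begin{theorem}\label{thm:counter}
Let $k$ be a field and $V$ a $k$-vector space of dimension $b\geq2$. Let $G\in\mathrm{GL}(V)$, let $H\subset V$ be a hyperplane, and let $0\neq u\in H$. Put $\varepsilon_n:=1$ if $G^nu\in H$, and $\varepsilon_n:=0$ otherwise. Then there is a complete local domain $R$ of dimension $b+1$, with residue field $k$, and a finite $k$-algebra endomorphism $\ph$ of $R$ such that
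\begin{equation}\label{eq:counter}
\lambda(\ph^n)=(b^2+4b+1+\varepsilon_n)\,2^{n-1}+O(1).
\end{equation}
The same formula holds for a finite contracting endomorphism of a one-dimensional complete local ring with a unique minimal prime.
\end{theorem}
\begin{proof}
Let $\mathcal{O}:=k[[y,t_1,\ldots,t_b]]$ and $x:=y^2$. Identify $V$ with the span of the $t_i$, and let $V_j$ be the space of forms of degree $j$ in the $t_i$. Define
\begin{align*}
E&:=xV[[x]]\oplus y\bigl(uk[[x]]+xH[[x]]\bigr),\\
R&:=k[[x]]\oplus E\oplus(t_1,\ldots,t_b)^2\mathcal{O}.
\end{align*}
Then $R$ is a subring of $\mathcal{O}$ containing $k[[x,t_1^2,\ldots,t_b^2]]$, so it is a complete Noetherian local domain of dimension $b+1$. Let $\ph$ be the finite $k$-algebra endomorphism of $\mathcal{O}$ such that $\ph(y)=y^2$ and $\ph|_V=G$. Since $\ph(E)\subseteq xV[[x]]$, it restricts to a finite endomorphism of $R$.

Let $n\geq1$, $q:=2^n$ and $u_n:=G^nu$. We have $\ph^n(y)=x^{q/2}$, and hence
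\begin{equation*}
I_n:=\ph^n(\m)R=(x^q,\ x^{q/2}u_n,\ x^qV,\ V_2,\ V_3)R.
\end{equation*}
This ideal is homogeneous for the degree in the $t_i$ and for the parity of the exponent of $y$, and it contains $(t_1,\ldots,t_b)^4\mathcal{O}$. We compute $R/I_n$ in each of the remaining degrees.

In degree $0$, the quotient is $k[[x]]/(x^q)$, of length $q$.

In degree $1$, the even part is $xV[[x]]/(x^{q/2}u_nk[[x]]+x^qV[[x]])$, of length $(b-\frac12)q+O(1)$. The odd part is a free $k[[x]]$-module of rank $b-1$ taken modulo $x^q$, so it has length $(b-1)q$.

In degrees $2$ and $3$, the even parts vanish. After division by $y$, the odd part in degree $2$ is the quotient of $V_2[[x]]$ by
\begin{equation*}
x^{q/2}u_n\bigl(uk[[x]]+xH[[x]]\bigr)+x^qV_2[[x]].
\end{equation*}
Since $\dim u_nH=b-1$, its length is $\frac{b(b+1)}{2}q-\frac{b-1}{2}q+O(1)$.

Likewise, the odd part in degree $3$ is the quotient of $V_3[[x]]$ by
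\begin{equation*}
uV_2[[x]]+xHV_2[[x]]+x^{q/2}u_nV_2[[x]]+x^qV_3[[x]].
\end{equation*}
The subspace $HV_2$ has codimension one in $V_3$ and contains $uV_2$; it contains $u_nV_2$ exactly when $u_n\in H$. The length is therefore $(1+\varepsilon_n)q/2+O(1)$. Adding the four contributions gives \eqref{eq:counter}.

Finally, the ideal $(V_2,V_3)R$ is $\ph$-stable and is contained in every $I_n$. So the endomorphism induced on $\overline{R}:=R/(V_2,V_3)R$ has the same lengths. The radical of this ideal is $E\oplus(t_1,\ldots,t_b)^2\mathcal{O}$, a prime with quotient $k[[x]]$. Since $I_n\overline{R}\subseteq x^{q/2-1}\overline{R}$, the induced endomorphism is contracting.
\end{proof}

\begin{example}
Over any field, take $b=2$, $u=t_1$, $H=kt_1$, and let $G$ interchange $t_1$ and $t_2$. Then $R$ is a complete local domain of dimension three, $\rho=2$, and $\lambda(\ph^n)/\rho^n$ tends to $7$ along the even integers and to $13/2$ along the odd ones. Hence the limit \eqref{eq:limit} does not exist. This shows that ``contracting'' cannot be omitted from Theorem \ref{thm:main}(b), and that ``normal'' cannot be weakened to ``a domain'' in Theorem \ref{thm:normal}.
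\end{example}

\begin{example}
In positive characteristic, even asymptotic periodicity can fail. We use Lech's recurrence \cite{lech}. Let $k=\mathbb{F}_p(z)$, $V=k^3$, $G=\mathrm{diag}(1+z,z,1)$, $u=(1+z,z,1)$ and $H=\{(v_1,v_2,v_3)\mid v_1=v_2+v_3\}$. Then $\varepsilon_n=1$ if and only if $(1+z)^{n+1}=z^{n+1}+1$, that is, if and only if $n+1$ is a power of $p$. This set of integers is infinite and has density zero. So, for every $N$, there is a residue class modulo $N$ along which $\lambda(\ph^n)/\rho^n$ does not converge. The rings $R$ and $\overline{R}$ show, respectively, that neither ``contracting'' nor ``reduced'' can be omitted from Theorem \ref{thm:main}(a).
\end{example}

\end{document}
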